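\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Err}{Err}

\title{Randomized Estimators with Rademacher and Sparse\\
Starting Guesses Need Only Constant Oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized trace, log-determinant and low-rank estimators capture a
$k$-dimensional subspace with $k+p$ random vectors. For Gaussian vectors a
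fixed oversampling $p$ suffices. We prove that the same is true for vectors
of random signs, for every subspace and in every ambient dimension. First, the
smallest singular value of the projected sign matrix obeys the optimal tail
bound of Rudelson and Vershynin for all $p\ge0$, although its entries are
dependent. Second, for $2\le p\le k$ the classical Gaussian error factor
$k/(p-1)$ holds for signs, up to a factor $1+o(1)$ and an event of
exponentially small probability that cannot be removed. Third, $k+2$ columns
suffice even for sparse sign matrices with a polylogarithmic number of nonzeros
per row. The results answer the questions of Saibaba, Alexanderian and Ipsen
about Rademacher starting guesses, and they apply equally to the randomized
SVD and to sketched least squares.
\end{abstract}

\section{Introduction}
Traces and log-determinants of large positive semi-definite matrices serve as
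design criteria in Bayesian inverse problems, where the matrix can only be
applied to vectors. Saibaba, Alexanderian and Ipsen \cite{SAI} estimate both
quantities by subspace iteration. Like the randomized SVD \cite{HMT}, their
method starts from a random matrix $\Omega\in\R^{n\times\ell}$. Its accuracy is
governed by $\Omega_1=U_1^T\Omega\in\R^{k\times\ell}$, where the orthonormal
columns of $U_1$ span the unknown dominant eigenspace.

If $\Omega$ is Gaussian then so is $\Omega_1$, and the oversampling $p=\ell-k$
can be a small constant. If $\Omega$ consists of random signs, the entries of
$\Omega_1$ are dependent, and their law varies with $U_1$. The analysis in
\cite{SAI} then requires $\ell\sim(k+\log n)\log k$ and gives no bound on the
expected error. Yet the experiments there show no difference between the two
distributions at $p=20$. The authors ask how many columns are really needed,
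and for a bound in expectation. We answer both questions.

\subsection{Main features of our bounds}
The bounds hold for every $U_1$, with no incoherence assumption, and they do not
depend on $n$. They cover the nearly square case $\ell=k+O(1)$, in which
$\Omega_1$ has condition number of order $k$ and concentration of
$\Omega_1\Omega_1^T$ about its mean gives no information. The leading constant in
the expectation bound is the Gaussian one. The other constants are absolute but
we do not compute them, so the bounds do not supply numbers for small matrices.
All matrices are real.

\subsection{Contributions}
\subsubsection{Concentration for Rademacher starting guesses}
Theorem~\ref{t_tail} shows that $\smin(\Omega_1)$ has the Gaussian scale
$(p+1)/\sqrt\ell$ and the Gaussian tail exponent $p+1$, down to probability
$e^{-c\ell}$. The proof uses the independence of the columns of $\Omega_1$, but
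no independence among its rows.

\subsubsection{Expectation for Rademacher starting guesses}
Theorem~\ref{t_mean} recovers the factor $k/(p-1)$ on which the Gaussian mean
error bounds rest. Besides the near singularity of $\Omega_1$, it has to deal
with the dependence between $\Omega_1$ and the rest of $\Omega$.

\subsubsection{Sparse starting guesses}
Theorem~\ref{t_sparse} gives the Gaussian bound on $\|\Omega_1^\dagger\|_F^2$,
with constant oversampling, for polylogarithmically many nonzeros per row. With
slightly more than $\sqrt k$ nonzeros per row it also gives the Gaussian error
factor.

\subsection{Related work}
Gaussian starting guesses are analysed in \cite{HMT}, and bounds for
log-determinants with the factor $k/(p-1)$ appear in \cite{PK,CT}. For signs,
the logarithms in \cite{SAI} are already known to be removable: sub-Gaussian
concentration gives bounds for $\ell\ge Ck$ \cite{SM}. Oymak and Tropp \cite{OT}
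prove universality when $p$ is proportional to the dimension, and Derezi\'nski
et al.\ \cite{DLLM} give precise error formulas under a stable rank condition.
Sparse matrices embed every subspace when $\ell\ge(1+\theta)k$, with a
polylogarithmic sparsity that grows as $\theta\to0$ \cite{CDDR}. One-sided bounds
for $\ell\ge Ck$ are in \cite{Tr25,CEMT}. We know of no earlier bound on the
Gaussian scale that holds for every $U_1$ with bounded $p$, for dense or for
sparse signs.

Nearly square matrices are well understood when their entries are independent,
which is the case when $U_1$ consists of coordinate vectors. Theorem~\ref{t_tail}
is then due to Rudelson and Vershynin \cite{RV09}. See \cite{LTV} for unequal
distributions, \cite{TV} for the limit law, and \cite{BR,CL} for sparse matrices.

We borrow several techniques. Least common denominators and the decomposition
into their level sets come from \cite{RV09}. We replace the count of lattice
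points there by the Brascamp--Lieb inequality \cite{Ball}. Passing to a small
projected matrix is an idea of Tao and Vu \cite{TV}, which we combine with a
volume sampling identity \cite{AB}. The expectation bounds use leave-one-out
resolvent estimates, as in \cite{CMS}, and approximate integration by parts, as in
\cite{KKP,HKR}.

\section{Algorithm and main results}
We recall the estimators (Section~\ref{s_alg}), state the bounds
(Section~\ref{s_main}), and compare them with the Gaussian case
(Section~\ref{s_comp}).

\subsection{The algorithm}\label{s_alg}
Let $A\in\R^{n\times n}$ be symmetric positive semi-definite, and let $q\ge1$.
The algorithm of \cite{SAI} has three steps.
\begin{enumerate}
\item Draw $\Omega\in\R^{n\times\ell}$ and multiply it $q$ times by $A$.
\item Compute an orthonormal basis $Q$ of $\range(A^q\Omega)$.
\item Return $T=Q^TAQ$.
\end{enumerate}
The choices $\varphi(x)=x$ and $\varphi(x)=\log(1+x)$ in
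\[
\Err_\varphi\equiv\tr\varphi(A)-\tr\varphi(T)
\]
give the errors of the trace and log-determinant estimators. We allow any
continuous, concave, nondecreasing $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$.

\paragraph{Random starting guess.}
Let $0<\zeta\le\ell$ and $\varrho\equiv\zeta/\ell$. A \emph{sign matrix with
sparsity} $\zeta$ has independent entries that equal $\pm\varrho^{-1/2}$ with
probability $\varrho/2$ each, and zero otherwise. A row has $\zeta$ nonzeros on
average. The case $\zeta=\ell$ is a \emph{Rademacher matrix}.

\subsection{Main results}\label{s_main}
\subsubsection{Assumptions}
Let $1\le k<n$ and $\ell=k+p$ with $p\ge0$. The matrix $U_1\in\R^{n\times k}$ is
fixed and has orthonormal columns, and $\Omega_1\equiv U_1^T\Omega$. For a matrix
$X$ with at least as many columns as rows, $\smin(X)\equiv\min_{\|z\|=1}\|X^Tz\|$.
For a unit vector $r$ orthogonal to $\range(U_1)$, put
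\[
\beta(r)\equiv(\Omega_1^\dagger)^T\,\Omega^Tr\in\R^k .
\]
The rows of the familiar matrix $\Omega_2\Omega_1^\dagger$ from \cite{HMT,SAI}
are vectors of this form.

In statements about $A$, the eigenvalues are $\lambda_1\ge\dots\ge\lambda_n$ with
$\lambda_k>0$, and $U_1$ holds the first $k$ eigenvectors. The diagonal matrices
$\Lambda_1$ and $\Lambda_2$ hold the first $k$ and the last $n-k$ eigenvalues, and
$\gamma\equiv\lambda_{k+1}/\lambda_k\le1$. The letters $C,c$ denote positive
absolute constants that may change from line to line. Unmarked norms are
Euclidean or spectral.

\subsubsection{Rademacher random matrices}
\begin{theorem}[Concentration]\label{t_tail}
Let $\Omega$ be a Rademacher matrix. For all $p\ge0$ and $\varepsilon\ge0$,
\[
\Prob\Big[\smin(\Omega_1)\le\varepsilon\,\frac{p+1}{\sqrt\ell}\Big]
\le(C\varepsilon)^{p+1}+Ce^{-c\ell}.
\]
\end{theorem}
\begin{proof} See Section~\ref{s_tail}. \end{proof}

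\begin{theorem}[Expectation]\label{t_mean}
Let $\Omega$ be a Rademacher matrix and $2\le p\le k$. There is an event $\cE$,
determined by $\Omega_1$, such that $\Prob[\cE^c]\le Ce^{-ck}$,
$\rank(\Omega_1)=k$ on $\cE$, and for every unit vector $r\perp\range(U_1)$,
\[
\E\big[\|\beta(r)\|^2\one_\cE\big]\le
C_{re}\equiv\big(1+Ck^{-1/200}\big)\frac{k}{p-1}.
\]
\end{theorem}
\begin{proof} See Section~\ref{s_finish}. \end{proof}

\begin{corollary}\label{c_rad}
Let $\Omega$ be a Rademacher matrix. If $2\le p\le k$, then
\[
0\le\E[\Err_\varphi]\le\tr\varphi(\Lambda_2)
+\tr\varphi\big(\gamma^{2q-1}C_{re}\Lambda_2\big)+Ce^{-ck}\tr\varphi(A).
\]
For all $p\ge0$ and $0<\delta<1$, with probability at least $1-\delta-Ce^{-c\ell}$,
\[
\Err_\varphi\le\tr\varphi(\Lambda_2)+3\tr\varphi\big(\gamma^{2q-1}C_r\Lambda_2\big),
\qquad C_r\equiv\frac{C\ell^2}{(p+1)^2}\,\delta^{-\frac2{p+1}} .
\]
\end{corollary}
\begin{proof} See Section~\ref{s_struct}. \end{proof}

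\subsubsection{Sparse random matrices}
\begin{theorem}\label{t_sparse}
Let $p\ge2$ and $L\ge\max\{p,\log^7k\}$, and let $\Omega$ be a sign matrix with
sparsity $\zeta\ge L^{12}$. There is an event $\cE$, determined by $\Omega_1$, such
that $\Prob[\cE^c]\le C/L$, $\rank(\Omega_1)=k$ on $\cE$, and
\[
\E\big[\|\Omega_1^\dagger\|_F^2\one_\cE\big]\le\Big(1+\frac CL\Big)\frac k{p-1}.
\]
If $\zeta\ge L^{17}\sqrt k$, the same bound holds for
$\E[\|\beta(r)\|^2\one_\cE]$, for every unit vector $r\perp\range(U_1)$.
\end{theorem}
\begin{proof} See Section~\ref{s_finish}. \end{proof}

\begin{corollary}\label{c_sparse}
Under the first assumption $\zeta\ge L^{12}$ of Theorem~\ref{t_sparse}, for
$0<\delta<1$ and with probability at least $1-2\delta-C/L$,
\[
\Err_\varphi\le\tr\varphi(\Lambda_2)
+\frac2\delta\tr\varphi\big(\gamma^{2q-1}C_s\Lambda_2\big),
\qquad C_s\equiv\frac{Ck\ell}{(p-1)\delta}.
\]
\end{corollary}
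\begin{proof} See Section~\ref{s_struct}. \end{proof}

\subsection{Comparison with Gaussian starting guesses}\label{s_comp}
A Gaussian matrix satisfies Theorem~\ref{t_tail} without the term $e^{-c\ell}$,
and $\E\|\beta(r)\|^2=\E\|\Omega_1^\dagger\|_F^2=k/(p-1)$
\cite[Section 10]{HMT}. Theorem~\ref{t_mean} therefore transfers the Gaussian
constant to other algorithms. For the randomized SVD of a matrix $M$, let $U_1$
hold the leading right singular vectors, let $\Sigma_2$ hold the trailing singular
values, and let $Q$ be an orthonormal basis of $\range(M\Omega)$. Then
\cite[Theorem 9.1]{HMT} gives
\[
\E\big[\|M-QQ^TM\|_F^2\one_\cE\big]\le(1+C_{re})\,\|\Sigma_2\|_F^2 .
\]
For least squares with $k$ unknowns, let $U_1$ span the columns of the coefficient
matrix and let $r$ be the direction of the optimal residual. Sketching with
$\Omega^T$ multiplies the squared residual by exactly $1+\|\beta(r)\|^2$, so the
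same factor $1+C_{re}$ applies.

\begin{remark}
The exceptional events are necessary. If the first column of $U_1$ is
$(e_1+e_2)/\sqrt2$, the first row of $\Omega_1$ vanishes with probability
$2^{-\ell}$ for Rademacher $\Omega$. For $A=U_1U_1^T$ the trace error is then at
least one, although $\Lambda_2=0$. Hence no bound in terms of $\Lambda_2$ alone
holds for the expected error. Likewise, if $U_1$ consists of coordinate vectors, a
sparse $\Omega_1$ is likely to have a zero row unless $\zeta\gtrsim\log k$.
\end{remark}

\section{Structural analysis}\label{s_struct}
The deterministic bound below follows the subspace construction of \cite{SAI},
but keeps the rows of $\Omega_2\Omega_1^\dagger$ separate. Let $r_j$ be the
eigenvector of $A$ for $\lambda_j$.

\begin{lemma}\label{l_struct}
Always $0\le\Err_\varphi\le\tr\varphi(A)$. If $\rank(\Omega_1)=k$, then
\[
\Err_\varphi\le\tr\varphi(\Lambda_2)
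+\sum_{j>k}\varphi\big(\gamma^{2q-1}\lambda_j\|\beta(r_j)\|^2\big).
\]
\end{lemma}
\begin{proof}
The first claim follows from Cauchy interlacing. By concavity,
$\tr\varphi(M)\le\sum_j\varphi(M_{jj})$ for positive semi-definite $M$. Applying
this to the Gram matrix of $[\,H^{1/2}\ \ K^{1/2}\,]$, in eigenbases of $H$ and
$K$, gives $\tr\varphi(H+K)\le\tr\varphi(H)+\tr\varphi(K)$ for positive
semi-definite $H,K$.

Let $Z$ have rows $\beta(r_j)^T$, $j>k$, and put $F=\Lambda_2^qZ\Lambda_1^{-q}$.
In the eigenbasis of $A$, the matrix $A^q\Omega\Omega_1^\dagger\Lambda_1^{-q}$
equals $\left[\begin{smallmatrix}I\\F\end{smallmatrix}\right]$. The compression of
$A$ to its range is
$(I+F^TF)^{-1/2}(\Lambda_1+F^T\Lambda_2F)(I+F^TF)^{-1/2}$. Interlacing therefore
gives $\tr\varphi(T)\ge\tr\varphi(H)$ for
$H=\Lambda_1^{1/2}(I+F^TF)^{-1}\Lambda_1^{1/2}$. Since $\Lambda_1\preceq H+K$ with
$K=\Lambda_1^{1/2}F^TF\Lambda_1^{1/2}$,
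\[
\tr\varphi(\Lambda_1)-\tr\varphi(T)\le\tr\varphi(K)=\tr\varphi(F\Lambda_1F^T).
\]
The diagonal entries of $F\Lambda_1F^T$ are at most
$\gamma^{2q-1}\lambda_j\|\beta(r_j)\|^2$.
\end{proof}

\paragraph{Proof of Corollaries~\ref{c_rad} and~\ref{c_sparse}.}
The expectation bound follows from Lemma~\ref{l_struct}, Theorem~\ref{t_mean} and
Jensen's inequality. For the other bounds, suppose that
$\ell\|\Omega_1^\dagger\|^2\le C_*$, and put
$w_j=\varphi(\gamma^{2q-1}C_*\lambda_j)$. Since $\varphi(tx)\le(1+t)\varphi(x)$,
the sum in Lemma~\ref{l_struct} is at most
\[
S=\sum_{j>k}w_j\big(1+\|\Omega^Tr_j\|^2/\ell\big),\qquad \E S=2\sum_{j>k}w_j .
\]
For Rademacher matrices, Theorem~\ref{t_tail} permits $C_*=C_r$, and
Lemma~\ref{l_hw} gives $S\le3\sum w_j$ except with probability $2e^{-c\ell}$. For
sparse matrices take $C_*=C_s$, and apply Markov's inequality to
$\|\Omega_1^\dagger\|_F^2\one_\cE$ and to $S$. \qed

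\section{Probabilistic analysis}
Write $X\equiv\Omega_1$. Its columns $x_1,\dots,x_\ell$ are independent copies of
$x=U_1^T\omega$, where $\omega$ is distributed as a column of $\Omega$. The rows
$u_i^T$ of $U_1$ satisfy
\[
\sum_iu_iu_i^T=I_k,\qquad\|u_i\|\le1,\qquad\sum_i\|u_i\|^2=k .
\]
We assume that $k$ exceeds a large absolute constant. For smaller $k$,
Theorems~\ref{t_mean} and~\ref{t_sparse} hold with $\cE=\emptyset$, and
Theorem~\ref{t_tail} is covered by the last step of its proof. Standard
inequalities are collected in Appendix~\ref{app}.

\subsection{Concentration inequality}\label{s_tail}
In this section $\Omega$ is a Rademacher matrix. Let $0<\eta<1$ and
$0<\alpha\le\eta^2$ be constants, to be fixed in Lemma~\ref{l_normal}. Until then,
$C$ does not depend on them. For $y\in\R^k$ and a unit vector $z\in\R^k$ define
\[
\Phi(y)\equiv\sum_i\sin^2(u_i^Ty),\qquad
D(z)\equiv\inf\big\{t>0:\ \Phi(tz)<\min(\eta^2t^2,\alpha^2k)\big\}.
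\]
The function $\sqrt\Phi$ is $1$-Lipschitz. A large denominator $D(z)$ prevents
$z^Tx$ from concentrating near zero, even in the presence of a quadratic weight.

\begin{lemma}\label{l_ball}
Let $D(z)\ge D$ and $\varepsilon\ge\max\{\alpha\sqrt k/D,\ e^{-\alpha^2k/4}\}$.
For every unit vector $b\in\R^n$,
\[
\E\Big[e^{-(z^Tx)^2/(2\varepsilon^2)}\big(1+(b^T\omega)^2\big)\Big]\le C\varepsilon/\eta .
\]
\end{lemma}
\begin{proof}
Let $v=U_1y$. We have $|\cos t|\le e^{-\sin^2(t)/2}$ and
$(\sum_i|b_i\sin v_i|)^2\le\Phi(y)$. Expanding the square gives
\begin{align*}
\big|\E\,e^{\mathrm iv^T\omega}\big(1+(b^T\omega)^2\big)\big|
&\le2\prod_l|\cos v_l|+\sum_{i\ne j}|b_ib_j\sin v_i\sin v_j|\prod_{l\ne i,j}|\cos v_l|\\
&\le\big(2+e\,\Phi(y)\big)e^{-\Phi(y)/2}\le Ce^{-\Phi(y)/4}.
\end{align*}
Now $e^{-t^2/(2\varepsilon^2)}=\E e^{\mathrm igt/\varepsilon}$ for a standard normal $g$.
The expectation in the lemma is thus at most
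\[
C\,\E e^{-\Phi(gz/\varepsilon)/4}\le
C\Big(\E e^{-\eta^2g^2/(4\varepsilon^2)}+e^{-\alpha^2k/4}+\Prob[|g|\ge\varepsilon D]\Big)
\le C\varepsilon/\eta.\qedhere
\]
\end{proof}

The next lemma shows that $\Phi$ is small at few points, whatever $n$ and $U_1$
are.

\begin{lemma}\label{l_pack}
Let $\sigma\ge\eta^2$. Every $\alpha\sqrt k$-separated subset $\mathcal N$ of
$\{y:\|y\|\le2\sigma\sqrt k,\ \Phi(y)\le\alpha^2k\}$ has at most
$(C\sigma/\eta^2)^k$ elements.
\end{lemma}
\begin{proof}
Let $g_1$ be standard normal and $v,w>0$. The integral of $e^{-\sin^2(t)/w^2}$ over
a period is at most $Cw$. The maxima of the density of $vg_1$ over consecutive
periods sum to at most $C(1+1/v)$. Hence
$\E e^{-\sin^2(vg_1)/w^2}\le Cw(1+1/v)$. For $v=\sigma\|u_i\|$ and
$w=\alpha\|u_i\|$ this is at most $C\alpha/\eta^2$. Lemma~\ref{l_bl} gives, for a
standard normal $g\in\R^k$,
\[
\Prob[\Phi(\sigma g)\le4\alpha^2k]\le e^{4k}\,\E e^{-\Phi(\sigma g)/\alpha^2}
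\le e^{4k}\prod_i(C\alpha/\eta^2)^{\|u_i\|^2}\le(C\alpha/\eta^2)^k .
\]
The open balls of radius $\alpha\sqrt k/2$ about the points of $\mathcal N$ are
disjoint, and each has volume at least $\alpha^k$. On them $\Phi\le4\alpha^2k$, and
the density of $\sigma g$ is at least $(C\sigma)^{-k}$. Therefore
$|\mathcal N|\,\alpha^k(C\sigma)^{-k}\le(C\alpha/\eta^2)^k$.
\end{proof}

\begin{lemma}\label{l_normal}
There are absolute constants $\eta,\alpha$ for which the following holds, with
$c_1=\alpha^2/8$. Let $1\le s\le k/2$, and let $X'$ consist of $k-s$ columns of
$X$. With probability at least $1-Ce^{-ck}$, every unit vector $z$ with $X'^Tz=0$
satisfies $D(z)\ge\sqrt k\,e^{c_1k/s}$.
\end{lemma}
\begin{proof}
The proof has two steps.

\paragraph{1. Small denominators.}
Suppose that $D(z)<\eta^2\sqrt k$, so that $\Phi(tz)<\eta^2t^2$ for some
$t<\eta^2\sqrt k$. Let $v=U_1z$ and $I=\{i:t|v_i|>\pi/2\}$. Then $|I|\le\eta^4k$.
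Since $|\sin\theta|\ge2|\theta|/\pi$ on $[-\pi/2,\pi/2]$, also
$\|v_{I^c}\|\le2\eta$. For any $g\in\R^k$, the inequality
$a^2\le\eta^{-2}+\eta^2a^4$ yields
\[
|g^Tz|=|(U_1g)^Tv|\le2\eta\|g\|+\Big(\eta^2k+\eta^2\sum_i(u_i^Tg)^4\Big)^{1/2}.
\]
The right side does not depend on $z$, and for standard normal $g$ its mean is at
most $4\eta\sqrt k$. By Lemma~\ref{l_dev}, with probability at least
$1-2e^{-\eta^2k}$ all such $z$ satisfy $\|X'^Tz\|\ge\sqrt{k/2}-C\eta\sqrt k$. Fix
$\eta$ so that this is positive.

\paragraph{2. Large denominators.}
Let $D=\sigma\sqrt k$ with $\eta^2\le\sigma\le e^{c_1k/s}$, and put
\[
\mathcal T=\{tz:\ \|z\|=1,\ D(z)\ge D,\ D\le t<2D,\ \Phi(tz)\le\alpha^2k\}.
\]
Every $z$ with $D\le D(z)<2D$ has a multiple in $\mathcal T$. Let $\mathcal N$ be a
maximal $\alpha\sqrt k$-separated subset of $\mathcal T$. By Lemma~\ref{l_dev} we
may assume $\|X'\|\le C\sqrt k$. If $X'^T$ annihilates a point of $\mathcal T$,
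then the direction $z'$ of some point of $\mathcal N$ satisfies
$\|X'^Tz'\|\le C\varepsilon\sqrt k$, where $\varepsilon=\alpha/\sigma$.

Lemma~\ref{l_ball} applies to $z'$ with this $\varepsilon$. By Markov's inequality
for $\exp(-\|X'^Tz'\|^2/(2\varepsilon^2))$, the last event has probability at most
$C^k(C\varepsilon/\eta)^{k-s}$ for fixed $z'$. By Lemma~\ref{l_pack}, the union over
$\mathcal N$ has probability at most
\[
(C\eta^{-3})^k\alpha^{k-s}\sigma^s\le(C\eta^{-3}\sqrt\alpha)^ke^{c_1k}\le e^{-k},
\]
once $\alpha$ is small enough. Sum over the $O(k)$ dyadic values of $D$.
\end{proof}

Next we treat a small matrix, projected onto a subspace with large denominators.

\begin{lemma}\label{l_small}
Let $d\ge1$ and $s=d+1$. Let $V\in\R^{k\times s}$ be fixed with orthonormal
columns, and suppose that $D(z)\ge\sqrt k\,e^{c_1k/s}$ for all unit vectors
$z\in\range(V)$. Let $Y$ have $2d$ independent columns $y_j$ distributed as
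$V^Tx$. Then
\[
\Prob[\smin(Y)\le\varepsilon\sqrt s]\le(C\varepsilon)^d\qquad
\text{for }\varepsilon\ge e^{-c_1k/s}.
\]
\end{lemma}
\begin{proof}
We may assume $\varepsilon\le1$. Put $P=YY^T/\varepsilon^2+sI$, and suppose that
$\smin(Y)\le\varepsilon\sqrt s$. The smallest eigenvalue of $P$ is at most $2s$. So a
centered normal vector with covariance $P^{-1}$ has norm at least one with
probability at least $C^{-s}$. Moreover, by Hadamard's inequality,
\[
\det P\le2s\,(s/\varepsilon^2)^{s-1}\det(I+Y^TY/s)
\le2s^s\varepsilon^{-2d}\prod_j\big(1+\|y_j\|^2/s\big).
\]
The indicator of the event is therefore at most
\[
C^s\varepsilon^{-d}\Big(\frac s{2\pi}\Big)^{s/2}\int_{\|z\|\ge1}e^{-s\|z\|^2/2}
\prod_{j=1}^{2d}e^{-(z^Ty_j)^2/(2\varepsilon^2)}\big(1+\|y_j\|^2/s\big)\,dz .
\]
Apply Lemma~\ref{l_ball} to $Vz/\|z\|$, and average over the columns $b$ of $U_1V$.
It shows that each of the $2d$ independent factors has mean at most $C\varepsilon$.
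\end{proof}

\paragraph{Proof of Theorem~\ref{t_tail}.}
Put $d=p+1$ and $s=d+1$. We may assume $\varepsilon\le1$. In steps 1--5 we also
assume $d\le c_0k$ for a small absolute constant $c_0$. The idea is that one small
singular value of $X$ forces many small projected matrices to be nearly singular.

\paragraph{1. Exceptional events.}
For a small absolute constant $c_2\le1/4$, the following hold except with
probability $Ce^{-ck}$:
\begin{equation}\label{e_good}
\rank(X)=k,\quad\|X\|\le C\sqrt k,\quad
\|Xw\|\ge\tfrac12\sqrt k\,\|w\|\ \text{ if $w$ has at most $c_2\ell$ nonzeros.}
\end{equation}
Indeed, if the first $k$ columns are dependent, one of them is orthogonal to a unit
normal chosen from the other $k-1$. By Lemmas~\ref{l_normal} and~\ref{l_ball} this
has probability at most $Cke^{-ck}$. The second claim follows from
Lemma~\ref{l_dev}. For a fixed unit vector $w$, the entries of $\Omega w$ are
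independent and sub-Gaussian with variance one. So Lemma~\ref{l_hw} gives
$|\|Xw\|^2-k|\le k/4$ except with probability $2e^{-ck}$. A union bound over
$\frac14$-nets of the spheres in all coordinate subspaces of dimension
$\lfloor c_2\ell\rfloor$ gives the third claim.

\paragraph{2. The nearly null vectors are spread out.}
Assume \eqref{e_good} and $\sigma\equiv\smin(X)\le\varepsilon d/\sqrt\ell$. Let
$W\in\R^{\ell\times d}$ have orthonormal columns. The first $p$ span the null space
of $X$, and the last is a right singular vector $w$, with $Xw=\sigma z$ and
$\|z\|=1$. Let $N$ be the set of rows of $W$ with squared norm at most
$d/(c_2\ell)$. Its complement has at most $c_2\ell$ elements. Every unit vector
$v\in\range(W)$ satisfies
\[
c_0\sqrt k\ge\sigma\ge\|Xv\|\ge\tfrac12\sqrt k\,\|v_{N^c}\|-C\sqrt k\,\|v_N\|.
\]
Hence $W_N^TW_N\succeq cI$, where a subscript on $W$ selects rows.

\paragraph{3. Many good subsets.}
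Call a set $J$ of $2d$ indices \emph{good} if $G_J=W_J^TW_J$ is invertible and
$(G_J^{-1})_{dd}\le C\ell/d$. Draw $J\subset N$ of size $2d$ with probability
proportional to $\det G_J$. By the Cauchy--Binet formula,
\[
\sum_J\det G_J=\binom{|N|-d}{d}\det(W_N^TW_N).
\]
The same formula for the first $d-1$ columns of $W$, with Cramer's rule, gives
\[
\E_J\,(G_J^{-1})_{dd}\le\frac{|N|-d+1}{d+1}\,\big((W_N^TW_N)^{-1}\big)_{dd}
\le\frac{\ell}{cd}.
\]
So $J$ is good with probability at least $1/2$. On the other hand,
$\det G_J\le(\tr G_J/d)^d\le(2d/(c_2\ell))^d$ and
$\binom{|N|-d}d\ge(\ell/(2d))^d$. No single $J$ therefore has probability above
$C^d(d/\ell)^{2d}$. As $\binom\ell{2d}\le(e\ell/(2d))^{2d}$, at least a fraction
$C^{-d}$ of all sets of size $2d$ is good.

\paragraph{4. Passing to a small matrix.}
Let $J$ be good. A subscript on $X$ selects columns. The matrix $X_{J^c}$ has full
column rank, because $W_J$ does. So the orthogonal complement of its range has
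dimension $k-(\ell-2d)=s$. Let $V_J$ be an orthonormal basis of this complement,
and put $Y_J=V_J^TX_J$.

Let $y\in\R^\ell$ equal $W_JG_J^{-1}e_d$ on $J$ and zero elsewhere. Then $W^Ty=e_d$
and $\|y\|^2\le C\ell/d$. Since $y$ is orthogonal to the null space of $X$, we can
write $y=X^T\nu$. Since $y$ vanishes off $J$, we have $\nu\in\range(V_J)$. Finally
$1=y^Tw=\sigma\,\nu^Tz$, so $\|\nu\|\ge1/\sigma$. Hence
\begin{equation}\label{e_YJ}
\smin(Y_J)\le\|y\|/\|\nu\|\le C\varepsilon\sqrt s .
\end{equation}

\paragraph{5. Averaging over subsets.}
For fixed $J$, let $\mathcal A_J$ be the event that $X_{J^c}$ has full column rank
and $\smin(Y_J)\le C\varepsilon\sqrt s$, as in \eqref{e_YJ}. Conditioning on $X_{J^c}$
and using Lemmas~\ref{l_normal} and~\ref{l_small} gives
\[
\Prob[\mathcal A_J]\le(C\varepsilon)^d+C^de^{-c_1kd/s}+Ce^{-ck}.
\]
Under the assumptions of step 2, a fraction $C^{-d}$ of the events $\mathcal A_J$
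occurs. By Markov's inequality, those assumptions hold with probability at most
$(C\varepsilon)^d+C^de^{-ck}$. For small $c_0$ we have $C^de^{-ck}\le e^{-ck/2}$, which
proves the theorem when $d\le c_0k$.

\paragraph{6. Large oversampling.}
If $\ell\ge Ck$, Lemma~\ref{l_dev} gives $\smin(X)\ge\sqrt\ell/2$ except with
probability $2e^{-c\ell}$. If $\ell<Ck$ and $k$ is bounded, the theorem is trivial.
If $\ell<Ck$ and $d>c_0k$, apply step 5 to the first $k-1+\lfloor c_0k\rfloor$
columns, with a small constant $\varepsilon$. Adding columns cannot decrease $\smin$, so
$\smin(X)\ge c\sqrt\ell$ except with probability $Ce^{-c\ell}$. A bound of this form
implies the theorem, because $d/\sqrt\ell\le\sqrt\ell$ and the theorem is trivial for
$\varepsilon\ge1/C$. \qed

\subsection{Average case analysis}\label{s_avg}
Now $\Omega$ is a sign matrix with sparsity $\zeta$. We assume
\[
2\le p\le k,\qquad\log^7k\le L\le k,\qquad\zeta\ge\log^7k,
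\qquad\text{and put}\quad\mu_0\equiv L^2p^2/k .
\]
For a regularization parameter $\mu>0$ define
\begin{gather*}
R=(XX^T+\mu I)^{-1},\qquad B=I-X^TRX=\mu(X^TX+\mu I)^{-1},\\
\tau=\tr R,\qquad\Theta=\tr B=\ell-k+\mu\tau,\\
a_i=u_i^TRu_i,\qquad b_j=B_{jj},\qquad g_{ij}=u_i^TRx_j .
\end{gather*}
Then $\sum_ia_i=\tau$, $\sum_jb_j=\Theta$ and $\sum_{i,j}g_{ij}^2\le\tau$. Also
$g_{ij}^2\le a_i\le\|u_i\|^2/\mu$ and $b_j\le1$. As functions of $\mu$, the quantity
$a_i$ decreases, while $\mu a_i$ and $b_j$ increase.

Fix a unit vector $r\perp\range(U_1)$. A tilde marks the same quantities for the
matrix $[\,U_1\ \ r\,]$ in place of $U_1$. Note that $\tilde B\preceq B$.

\subsubsection{Delocalization}
\begin{lemma}\label{l_deloc}
With probability at least $1-e^{-\log^2k}$, for all $\mu\ge\mu_0$ and all $i,j$,
\[
a_i,\ \tilde a_i\le C/\sqrt{\mu k},\qquad b_j,\ \tilde b_j\le C\sqrt{\mu/k}.
\]
\end{lemma}
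\begin{proof}
Put $h_s=2^sLp$ and $\mu_s=h_s^2/k$. By monotonicity it suffices to show, for every
integer $s\ge0$,
\begin{equation}\label{e_ind}
a_i(\mu_s)\le30/h_s,\qquad b_j(\mu_s)\le30h_s/k\qquad\text{for all }i,j .
\end{equation}
This holds deterministically if $h_s\ge k/30$. We use downward induction on the
remaining $O(\log k)$ values of $s$. A \emph{system of level} $s$ consists of a fixed
matrix with $k'$ orthonormal columns and a sign matrix with $\ell'$ columns and the
same $\varrho$, where $|k'-k|+|\ell'-\ell|\le s+1$. Let $\pi_s$ be the supremum, over
these systems, of the probability that \eqref{e_ind} fails. With $u=\log^3k$ we show
\begin{equation}\label{e_rec}
\pi_s\le k^3\big(\pi_{s+1}+Cke^{-u}\big).
\end{equation}
This gives $\sum_s\pi_s\le e^{C\log^2k-u}$, and hence the lemma.

Fix a system of level $s$, and write $h=h_s$ and $\mu=\mu_s$. Rows with
$\|u_i\|^2\le h/k$ satisfy $a_i\le1/h$. There are at most $k^2$ other rows. We form
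\emph{neighboring} systems, of level $s+1$, in two ways. We delete one column of
$\Omega$, or we restrict to the orthogonal complement of one of these other rows
$u_i$ in $\R^{k'}$. Suppose that all neighbors satisfy \eqref{e_ind} at $s+1$. By
monotonicity, at the parameter $\mu$ they satisfy $a\le60/h$ and $b\le60h/k$.

\paragraph{1. Columns.}
Let $R_j$ be the matrix $R$ with column $j$ deleted from $X$. Then
$b_j=1/(1+q_j)$ with $q_j=x_j^TR_jx_j$, and $\tau\le\tr R_j\le\tau+1/\mu$. Apply
Lemma~\ref{l_quad} to $U_1R_jU_1^T$, which is independent of column $j$. Its additive
error is
\[
Cu^2\Big(\frac1\mu+\frac{60}{h\varrho}\Big)\le\frac kh\,Cu^2\Big(\frac1h+\frac1\zeta\Big)
=o\Big(\frac kh\Big).
\]
With $t=\tau h/k$ we get $\frac34t-o(1)\le q_jh/k\le\frac54t+o(1)$ for all $j$. Now
$\sum_jb_j=\Theta=\ell'-k'+ht$, where $|\ell'-k'|\le h/100$, and $h/k<1/30$. Therefore
\[
\Big(t+\frac1{100}\Big)\Big(\frac1{30}+\frac54t+o(1)\Big)\ge\frac{\ell'}k\ge0.9 .
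\]
This forces $t\ge1/2$. Hence $b_j\le30h/k$ and $\Theta\ge0.49h$.

\paragraph{2. Rows.}
Let $w=u_i/\|u_i\|$, and let $\omega^i$ be row $i$ of $\Omega$, written as a column.
The matrix $X_\perp=(I-ww^T)X$ does not depend on $\omega^i$. The corresponding
neighbor has $B_\perp=\mu(X_\perp^TX_\perp+\mu I)^{-1}\succeq B$. Also
$X^Tw=\|u_i\|\omega^i+v$, with $v$ independent of $\omega^i$. By a Schur complement,
\[
\frac1{a_i}=\frac{\mu+(X^Tw)^TB_\perp(X^Tw)}{\|u_i\|^2}
\ge(\omega^i)^TB_\perp^{1/2}\,\Pi\,B_\perp^{1/2}\,\omega^i,
\]
where $\Pi$ projects onto the orthogonal complement of $B_\perp^{1/2}v$. The matrix of
this quadratic form does not depend on $\omega^i$. It has trace at least $\Theta-1$,
norm at most one, and diagonal entries at most $60h/k$. Lemma~\ref{l_quad} gives
\[
1/a_i\ge\tfrac34(\Theta-1)-Cu^2(1+h/\zeta)\ge h/30 .
\]
A union bound over the neighbors and the uses of Lemma~\ref{l_quad} proves
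\eqref{e_rec}.
\end{proof}

\subsubsection{Regularized bounds}
Put $y=\Omega^Tr$, and consider the ridge regression of $y$ on $X^T$:
\[
\beta_\mu=RXy,\qquad f=By,\qquad v=r-U_1\beta_\mu,\qquad\rho=\mu+y^TBy .
\]
Then $\rho-\mu=\min_\beta\{\|y-X^T\beta\|^2+\mu\|\beta\|^2\}$. This is an increasing
concave function of $\mu$, with derivative $\|\beta_\mu\|^2$. Moreover
$\|f\|^2\le\rho$ and $\|v\|^2=1+\|\beta_\mu\|^2\le\rho/\mu$.

\begin{lemma}\label{l_reg}
Let $1\le M\le k$ and $\mu=\mu_0/M$. Put $\Delta=M^2\log^2(k)/\zeta$ and
$\Delta'=M\sqrt k\,\Delta$.
\begin{enumerate}
\item[(a)] If $\Delta\le c$, then $\E\tau(\mu)\le(1+C\Delta)\,k/(p-1)$.
\item[(b)] If $\Delta'\le c$, then $\E\|\beta_\mu\|^2\le(1+C\Delta')\,k/(p-1)$ and
$(\E\rho(\mu_0)^5)^{1/5}\le CL^2p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The proof has five steps. Let $\mathcal G$ be the event in Lemma~\ref{l_deloc}, and put
\[
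\kappa_{ij}^2=a_ib_j+g_{ij}^2+\tilde a_i\tilde b_j+\tilde g_{ij}^2 .
\]

\paragraph{1. Bounds on $\mathcal G$.}
By monotonicity, $a_i(t)b_j(t)\le CM/k$ for all $t\ge\mu$. Also $a_i(t)b_j(t)\le1/t$.
For $\sigma>0$,
\[
\frac\sigma{\sigma^2+\mu}\le\frac2\sigma\arctan\frac\sigma{\sqrt\mu}
=\int_\mu^\infty\frac{\sqrt t}{\sigma^2+t}\,\frac{dt}t .
\]
Expanding $g_{ij}$ in the singular vectors of $X$ and using Cauchy--Schwarz gives
\[
|g_{ij}|\le\int_\mu^\infty\sqrt{a_i(t)b_j(t)}\,\frac{dt}t\le C\sqrt{M/k}\,\log k .
\]
The same holds with tildes. Furthermore $\Theta\le CLp$, and $\mu\tau$ and
$\mu\tilde\tau$ are at most $\Theta$. Thus, on $\mathcal G$,
\begin{equation}\label{e_kappa}
\max_{i,j}\kappa_{ij}^2\le\frac{CM\log^2k}k,\qquad
\sum_{i,j}\kappa_{ij}^2\le\frac{2\Theta(\Theta+1)}\mu\le CMk,\qquad
\frac\Theta{\sqrt\mu}\le C\sqrt{Mk}.
\end{equation}

\paragraph{2. Changing one entry.}
Add $t$ to the entry $\omega_{ij}$ of an arbitrary real matrix $\Omega$, and drop the
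indices $i,j$. We have
\[
H=\begin{pmatrix}\mu I&X\\X^T&-I\end{pmatrix},\qquad
H^{-1}=\begin{pmatrix}R&RX\\X^TR&-B\end{pmatrix},\qquad
H\begin{pmatrix}\beta_\mu\\-f\end{pmatrix}=\begin{pmatrix}0\\y\end{pmatrix}.
\]
The change adds $tu_ie_j^T$ to $X$ and $tr_ie_j$ to $y$. This is a rank-two update of
$H$. It multiplies $\det(XX^T+\mu I)$ by
\[
\mathcal D(t)=(1+tg)^2+t^2ab .
\]
Moving the update to the right side of the linear system shows that the new entries
$v_i(t)$ and $f_j(t)$ solve
\[
(1+tg)\,v(t)+ta\,f(t)=v,\qquad(1+tg)\,f(t)-tb\,v(t)=f .
\]
Finally, $g$ is half the derivative of $\log\det(XX^T+\mu I)$, and
$\rho=\det(\tilde X\tilde X^T+\mu I)/\det(XX^T+\mu I)$. Hence
\[
g(t)=\frac{g+t(ab+g^2)}{\mathcal D(t)},\qquad
f(t)=\frac{(1+tg)f+tbv}{\mathcal D(t)},\qquad
\rho(t)=\rho\,\frac{\tilde{\mathcal D}(t)}{\mathcal D(t)} .
\]
On the complex disc $|t|\le1/(4\kappa)$, both $\mathcal D$ and $\tilde{\mathcal D}$ lie
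within $9/16$ of one. Cauchy's estimate gives, for $|t|\le1/(8\kappa)$ and
$m\in\{1,5\}$,
\begin{equation}\label{e_third}
|g'''(t)|\le C\kappa^4,\qquad
|(\rho^{m-1}f)'''(t)|\le C\rho^{m-1}\kappa^2\big(\kappa|f|+b|v|\big).
\end{equation}

\paragraph{3. Integration by parts.}
An entry of $\Omega$ is symmetric, with second moment $1$ and fourth moment
$1/\varrho$. Taylor expansion about $\omega_{ij}=0$ gives, for a smooth function
$\Psi(\Omega)$,
\begin{equation}\label{e_stein}
\big|\E[\omega_{ij}\Psi]-\E[\partial_{ij}\Psi]\big|\le\varrho^{-1}\,\E\sup|\partial_{ij}^3\Psi| .
\end{equation}
The supremum is over values of $\omega_{ij}$ in $[-\varrho^{-1/2},\varrho^{-1/2}]$. We take
$\Psi=g_{ij}$ and $\Psi=r_i\rho^{m-1}f_j$, and sum over $i,j$.

On $\mathcal G$ we have $2\varrho^{-1/2}\le1/(8\kappa_{ij})$, by \eqref{e_kappa} and
$\Delta\le c$. So \eqref{e_third} bounds the supremum in terms of quantities at
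$\Omega$ itself. Off $\mathcal G$, use \eqref{e_third} with $t=0$ at each point of the
interval, together with the deterministic bound
$\kappa_{ij}^2\le4\|\tilde u_i\|^2/\mu$. The supremum is then at most
$\|\tilde u_i\|^2k^C(1+\|y\|)^{10}$. Now $\sum_i\|\tilde u_i\|^2=k+1$, the moments of
$\|y\|$ are polynomial in $k$, and $\Prob[\mathcal G^c]\le e^{-\log^2k}$. So
$\mathcal G^c$ contributes at most $k^{-10}$ in total.

\paragraph{4. Proof of (a).}
We have $\sum\omega_{ij}g_{ij}=\tr(RXX^T)\le k$, whereas
\[
\sum_{i,j}\partial_{ij}g_{ij}=\sum_{i,j}(a_ib_j-g_{ij}^2)\ge\tau\Theta-\tau\ge(p-1)\tau .
\]
By \eqref{e_kappa}, the error in \eqref{e_stein} sums to at most
$C\varrho^{-1}\E[\one_{\mathcal G}\sum\kappa_{ij}^4]+k^{-10}\le C\Delta k$. Hence
$(p-1)\E\tau\le k+C\Delta k$.

\paragraph{5. Proof of (b).}
We have $\sum r_i\omega_{ij}f_j=y^Tf=\rho-\mu$. Since $U_1^Tr=0$, the derivative
$\sum_ir_i\partial_{ij}$ leaves $X$ fixed and acts as $\partial/\partial y_j$. Therefore
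\[
\sum_{i,j}r_i\,\partial_{ij}(\rho^{m-1}f_j)=\rho^{m-1}\Theta+2(m-1)\rho^{m-2}\|f\|^2 .
\]
On $\mathcal G$, Cauchy--Schwarz and \eqref{e_kappa} give
\[
\sum_{i,j}|r_i|\big(\kappa_{ij}|f_j|+b_j|v_i|\big)
\le\Big(\sum_{i,j}\kappa_{ij}^2\Big)^{1/2}\|f\|+\Theta\|v\|\le C\sqrt{Mk\rho}.
\]
With \eqref{e_third} and \eqref{e_stein} this yields
\begin{equation}\label{e_loop}
\Big|\E\big[\rho^{m-1}(\rho-\mu-\Theta)-2(m-1)\rho^{m-2}\|f\|^2\big]\Big|
\le C\Delta\sqrt k\;\E\rho^{m-1/2}+k^{-10}.
\end{equation}

First use \eqref{e_loop} with $M=1$ and $m=5$. The $L^5$ norm of $\mu_0+\Theta+8$ is
at most $CL^2p$. By H\"older's inequality, $N=(\E\rho(\mu_0)^5)^{1/5}$ satisfies
$N^5\le CL^2pN^4+CN^{9/2}+1$. Hence $N\le CL^2p$.

Next use \eqref{e_loop} with $m=1$, at $\mu$ and at $\mu/2$. Doubling $M$ changes only
the constants. Since $\rho\le\rho(\mu_0)$, at both parameters
$|\E[\rho-\mu-\Theta]|\le C\Delta L\sqrt{kp}$. Concavity shows that $\rho-\mu$ grows by
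at least $\frac\mu2\|\beta_\mu\|^2$ between them. The quantity $\Theta=p+\mu\tau$ grows by
at most $\frac\mu2\tau(\mu)$. Therefore
\[
\E\|\beta_\mu\|^2\le\E\tau(\mu)+C\Delta L\sqrt{kp}/\mu\le\E\tau(\mu)+C\Delta'k/p ,
\]
and part (a) completes the proof.
\end{proof}

\subsubsection{Removing the regularization}\label{s_finish}
Suppose that $X$ has full rank. Let $\sigma_1\ge\dots\ge\sigma_k$ be its singular
values, and let $y_1',\dots,y_k'$ be the coefficients of $y$ along the right singular
vectors. Then
\begin{equation}\label{e_svd}
\|\beta(r)\|^2=\sum_j\frac{y_j'^2}{\sigma_j^2},\qquad
\|\beta_\mu\|^2=\sum_j\frac{\sigma_j^2\,y_j'^2}{(\sigma_j^2+\mu)^2},\qquad
\rho(\mu)\ge\sum_j\frac{\mu\,y_j'^2}{\sigma_j^2+\mu}.
\end{equation}

\paragraph{Proof of Theorem~\ref{t_sparse}.}
Take $M=L^5$, $\mu=\mu_0/M$ and $\cE=\{\smin(X)^2\ge L\mu\}$. Since
$L^{12}\le\zeta\le k+L$, the assumptions of Section~\ref{s_avg} hold, $M\le k$, and
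$\Delta\le1/L$. Off $\cE$ we have $\mu\tau\ge1/(L+1)$. Lemma~\ref{l_reg}(a) and
$p\le L$ give
\[
\Prob[\cE^c]\le(L+1)\,\mu\,\E\tau\le2L\cdot\frac{p^2}{kL^3}\cdot\frac{2k}{p-1}\le\frac8L .
\]
On $\cE$ we have $\|X^\dagger\|_F^2\le(1+1/L)\tau$ and, by \eqref{e_svd},
$\|\beta(r)\|^2\le(1+1/L)^2\|\beta_\mu\|^2$. If $\zeta\ge L^{17}\sqrt k$, then
$\Delta'\le1/L$. Both claims now follow from Lemma~\ref{l_reg}. \qed

\paragraph{Proof of Theorem~\ref{t_mean}.}
Take $\zeta=\ell$, $L=k^{1/200}$, $M=L^{32}$ and $\mu=\mu_0/M$. Then
$\Delta'\le k^{-1/50}\log^2k\le C/L$. Put $\xi=p^2/(k\,\smin(X)^2)$. Since
$2\le p\le k$, Theorem~\ref{t_tail} gives
$\Prob[\xi>t]\le Ct^{-3/2}+Ce^{-c_3k}$ for all $t>0$, with an absolute constant $c_3$.
For $\cE=\{\xi\le e^{c_3k/2}\}$ it follows that
\[
\Prob[\cE^c]\le Ce^{-ck},\qquad\E\big[(1+\xi)^{11/8}\one_\cE\big]\le C .
\]
On $\cE$, the formulas \eqref{e_svd} imply
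\begin{align*}
\|\beta(r)\|^2&\le\rho(\mu_0)\Big(\frac1{\sigma_k^2}+\frac1{\mu_0}\Big)
\le\rho(\mu_0)\,\frac k{p^2}\,(1+\xi),\\
\|\beta(r)\|^2-\|\beta_\mu\|^2&\le\|\beta(r)\|^2\min\Big\{1,\frac{2\mu}{\sigma_k^2}\Big\}
\le2\|\beta(r)\|^2\Big(\frac{L^2\xi}M\Big)^{1/10}.
\end{align*}
Here $(L^2/M)^{1/10}=L^{-3}$. H\"older's inequality with exponents $5$ and $5/4$, and
Lemma~\ref{l_reg}(b), give
\[
\E\big[(\|\beta(r)\|^2-\|\beta_\mu\|^2)\one_\cE\big]
\le C\cdot L^2p\cdot\frac k{p^2}\cdot L^{-3}=\frac{Ck}{Lp}.
\]
Add the bound on $\E\|\beta_\mu\|^2$ from Lemma~\ref{l_reg}(b). \qed

\section{Conclusion}
For every input matrix, a Rademacher starting guess needs no more oversampling than a
Gaussian one. It has the same tail exponent and asymptotically the same bound on the
mean error, apart from an unavoidable event of exponentially small probability. The
column count $(k+\log n)\log k$ of \cite{SAI} can be replaced by $k+2$. Two issues
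remain open.

\paragraph{Very sparse matrices.}
With polylogarithmic sparsity we obtain the Gaussian bound on
$\|\Omega_1^\dagger\|_F^2$, but the error factor $C_s$ exceeds the Gaussian one by a
factor of order $\ell$. We can remove this factor only for $\zeta$ above $\sqrt k$.

\paragraph{Explicit constants.}
The exponents $1/200$, $12$ and $17$ are artifacts of the proofs. Constants that are
informative for small $k$ would make the bounds usable as a priori error estimates.

\appendix
\section{Useful inequalities}\label{app}
The first three lemmas are published results, stated in the form we use.

\begin{lemma}[Matrix deviation \cite{LMPV}]\label{l_dev}
Let $X\in\R^{k\times m}$ have independent isotropic columns whose sub-Gaussian norm is
bounded by an absolute constant. Let $\mathcal T$ be a set of unit vectors, and let $g$
be standard normal in $\R^k$. With probability at least $1-2e^{-t^2}$,
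\[
\sup_{z\in\mathcal T}\big|\|X^Tz\|-\sqrt m\big|\le C\Big(\E\sup_{z\in\mathcal T}|g^Tz|+t\Big).
\]
\end{lemma}
The lemma applies to $x=U_1^T\omega$ for Rademacher $\omega$, because
$\E xx^T=I$ and $\E e^{z^Tx}\le e^{\|z\|^2/2}$.

\begin{lemma}[Hanson--Wright \cite{RV13}]\label{l_hw}
Let $\xi$ have independent entries with mean zero, variance one, and sub-Gaussian norm
bounded by an absolute constant. If $G\succeq0$, then with probability at least
$1-2e^{-u}$,
\[
|\xi^TG\xi-\tr G|\le\tfrac1{10}\tr G+Cu\|G\| .
\]
\end{lemma}

\begin{lemma}[Geometric Brascamp--Lieb \cite{Ball}]\label{l_bl}
Let $\sum_iu_iu_i^T=I_k$ with $u_i\ne0$, and let $f_i\ge0$ be measurable. For standard
normal $g\in\R^k$ and $g_1\in\R$,
\[
\E\prod_if_i\big(u_i^Tg/\|u_i\|\big)^{\|u_i\|^2}\le\prod_i\big(\E f_i(g_1)\big)^{\|u_i\|^2}.
\]
\end{lemma}
This is Ball's inequality for Lebesgue measure, applied to the products of the $f_i$
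with the normal density. Zero rows of $U_1$ play no role and are omitted.

\begin{lemma}\label{l_quad}
Let $\omega$ be a row or column of a sign matrix, with density of nonzeros $\varrho$. Let
$G\succeq0$ have rank at most $3k$, and let $u\ge1$. With probability at least
$1-Cke^{-u}$,
\[
|\omega^TG\omega-\tr G|\le\tfrac14\tr G+Cu^2\big(\|G\|+\max_iG_{ii}/\varrho\big).
\]
\end{lemma}
\begin{proof}
Write $G$ as the Gram matrix of vectors $f_i\in\R^{3k}$. Put
$N=\sum_i\omega_i^2f_if_i^T$ and $b=\max_iG_{ii}/\varrho$. The summands are independent
with norm at most $b$. The matrix Chernoff inequality \cite[Theorem 5.1.1]{Tr15} and
the scalar Bernstein inequality give
\[
\|N\|\le2\|G\|+Cub,\qquad|\tr N-\tr G|\le\tfrac1{10}\tr G+Cub,
\]
except with probability $Cke^{-u}$. Given the support of $\omega$, the quantity
$\omega^TG\omega$ is a quadratic form in Rademacher variables. Its matrix has the same
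trace and norm as $N$. Apply Lemma~\ref{l_hw}.
\end{proof}

\end{document}
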